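# Free Banach lattices do not determine their generating Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the isomorphism problem for free Banach lattices in the negative, for every $1\le p<\infty$. The free Banach lattice over any $\ell_1$-sum of a sequence of nonzero finite-dimensional spaces is lattice isomorphic to $\mathrm{FBL}[\ell_1]$. For $1<p<\infty$, continuum many pairwise non-isomorphic separable spaces have lattice *isometric* free $p$-convex Banach lattices. For $p=1$, there are two non-isomorphic spaces whose free Banach lattices are almost lattice isometric. In contrast, a space with the Radon–Nikodým property is determined isometrically by its free lattice.

## 1. Introduction

All spaces are real. We write $\mathrm{FBL}^{(p)}[E]$ for the free $p$-convex Banach lattice over a Banach space $E$ [JLTTT]. For $p=1$ this is the free Banach lattice $\mathrm{FBL}[E]$ of [ART], and $\mathrm{FBL}[\ell_1]$ is the free Banach lattice on countably many generators of [dPW].

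**Isomorphism problem.** Let $1\le p<\infty$. If $\mathrm{FBL}^{(p)}[E]$ and $\mathrm{FBL}^{(p)}[F]$ are lattice isomorphic, must $E$ and $F$ be isomorphic?

### Previous results

Oikhberg, Taylor, Tradacete and Troitsky studied this problem in [OTTT, Section 10]. For $p<\infty$ they distinguished the free lattices of various spaces, and proved that $\mathrm{FBL}^{(p)}[E]$ determines $E$ isometrically when $E^*$ is smooth. They also showed that $p=\infty$ behaves differently: all infinite-dimensional spaces with a monotone finite-dimensional decomposition have lattice isometric $\mathrm{FBL}^{(\infty)}$.

The problem is recorded in the survey [GHT]. Laustsen and Tradacete [LT, Section 6] call it "a major open problem" whether a counterexample exists for some $1\le p<\infty$. To my knowledge, none was known for any finite $p$.

### New results

**Theorem A.** Let $(G_n)_{n\ge1}$ be nonzero finite-dimensional Banach spaces. For every $1\le p<\infty$, the lattices
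$$\mathrm{FBL}^{(p)}\Big[\Big(\sum_n G_n\Big)_{\ell_1}\Big]\quad\text{and}\quad \mathrm{FBL}^{(p)}[\ell_1]$$
are lattice isomorphic. The same holds for the free lattices associated with every convexity condition of [JLTTT], including upper $p$-estimates.

In particular, $\ell_1$ and the spaces $(\sum_n\ell_q^n)_{\ell_1}$, $2<q<\infty$, have lattice isomorphic free Banach lattices. These spaces are pairwise non-isomorphic, and all have unconditional bases.

**Theorem B.** There are pairwise non-isomorphic separable Banach spaces $E_q$, $q\in\{1\}\cup(2,\infty)$, such that for each $1<p<\infty$ the lattices $\mathrm{FBL}^{(p)}[E_q]$ are all lattice isometric. The space $E_q$ is isomorphic to $L_1\oplus(\sum_n\ell_q^n)_{\ell_1}$.

**Theorem C.** There are non-isomorphic separable Banach spaces $E,F$ such that, for every $\varepsilon>0$, some lattice isomorphism $T:\mathrm{FBL}[E]\to\mathrm{FBL}[F]$ satisfies $\|T\|,\|T^{-1}\|\le1+\varepsilon$.

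**Theorem D.** Let $1\le p<\infty$. Suppose that $E$ is the closed linear span of those points of $B_E$ that are extreme in $B_{E^{**}}$, and let $F$ be arbitrary. Then every surjective lattice isometry $\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(p)}[F]$ is induced by a surjective linear isometry $E\to F$.

The hypothesis of Theorem D holds if $E^*$ is smooth, since then every unit vector of $E$ is exposed in $B_{E^{**}}$. It also holds if $E$ has the Radon–Nikodým property: then $B_E$ is the closed convex hull of its strongly exposed points [Ph], and these remain extreme in the bidual. So Theorem D extends the rigidity theorem of [OTTT] and shows that Theorem A cannot be made isometric. Theorem B shows that, for $p>1$, some hypothesis on $E$ is necessary.

One case is not decided here: whether an exact lattice isometry for $p=1$ forces $E$ and $F$ to be isometric without any hypothesis.

### Method

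We use the key idea of [JLTTT]. The free lattice consists of positively homogeneous functions on $E^*$, it is closed under the homogeneous function calculus, and its norm depends only on the weak $p$-summing norms of finite families in $E^*$. A *nonlinear* bijection between dual spaces therefore induces a lattice isomorphism, provided that it and its inverse are built from this calculus and respect those norms. The work lies in constructing such bijections with bounds independent of dimension.

## 2. Preliminaries

For a positively homogeneous function $\varphi:E^*\to\mathbb R$ put
$$\|\varphi\|_p=\sup\Big\{\Big(\sum_{k=1}^n|\varphi(u_k)|^p\Big)^{1/p}:\ \sup_{x\in B_E}\sum_{k=1}^n|u_k(x)|^p\le1\Big\},\tag{1}$$
and let $\delta_x(u)=u(x)$. We use two results of [JLTTT]; the case $p=1$ is in [ART].

**Representation** [JLTTT, Theorem 6.1]. $\mathrm{FBL}^{(p)}[E]$ is the closure under (1) of the vector lattice generated by the functions $\delta_x$, and $\|\delta_x\|_p=\|x\|$. It has $p$-convexity constant one. Every operator $A$ from $E$ into a Banach lattice with $p$-convexity constant one extends uniquely to a lattice homomorphism $\widehat A$ on $\mathrm{FBL}^{(p)}[E]$, and $\|\widehat A\|=\|A\|$.

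**Domination** [JLTTT, Proposition 7.7]. If $\varphi$ is positively homogeneous and $\|\varphi\|_p\le1$, there is a regular Borel probability measure $\nu$ on $(B_{E^{**}},w^*)$ such that $|\varphi(u)|^p\le\int|z(u)|^p\,d\nu(z)$ for all $u\in E^*$.

The norm (1) dominates the supremum norm on $B_{E^*}$. Hence point evaluations are continuous, and elements of $\mathrm{FBL}^{(p)}[E]$ are weak\* continuous on bounded sets.

We use function calculus in the following form.

**(FC)** Suppose $\varphi_1,\dots,\varphi_n\in\mathrm{FBL}^{(p)}[E]$ and $(\varphi_1,\dots,\varphi_n)$ takes values in a closed cone $\Gamma\subseteq\mathbb R^n$. If $g:\Gamma\to\mathbb R$ is continuous and positively homogeneous, then $g(\varphi_1,\dots,\varphi_n)\in\mathrm{FBL}^{(p)}[E]$.

Indeed, extend $g$ to $\mathbb R^n$ by applying Tietze's theorem on the sphere. By the lattice Stone–Weierstrass theorem there is a lattice-linear function $\ell$ with $|g(t)-\ell(t)|\le\varepsilon\sum|t_i|$. Replacing $g$ by $\ell$ causes an error of norm at most $\varepsilon\sum\|\varphi_i\|_p$.

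Write $E\sim_{p,C}F$ if there is a lattice isomorphism $T:\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(p)}[F]$ with $\|T\|,\|T^{-1}\|\le C$.

**Lemma 1.**

(a) Let $\Phi:F^*\to E^*$ be a bijection. Suppose that $\delta_x\circ\Phi\in\mathrm{FBL}^{(p)}[F]$ and $\|\delta_x\circ\Phi\|_p\le C\|x\|$ for all $x\in E$, and that $\Phi^{-1}$ satisfies the corresponding conditions. Then $E\sim_{p,C}F$.

(b) If $E_n\sim_{p,C}F_n$ for all $n$, then $(\sum E_n)_{\ell_1}\sim_{p,C}(\sum F_n)_{\ell_1}$.

(c) If $E\sim_{1,C}F$, then $E\sim_{p,C}F$ for all $p$. The same conclusion holds for the free lattices $\mathrm{FBL}^{\mathcal D}$ of [JLTTT, Theorem 3.3].

For $p=1$, part (b) reflects the fact that $\mathrm{FBL}$ takes $\ell_1$-sums to free products [MT].

*Proof.* (a) The linear map $x\mapsto\delta_x\circ\Phi$ extends to a lattice homomorphism $T$ with $\|T\|\le C$. For $w\in F^*$, the lattice homomorphisms $\varphi\mapsto(T\varphi)(w)$ and $\varphi\mapsto\varphi(\Phi w)$ agree on generators. So $T\varphi=\varphi\circ\Phi$. The same argument applied to $\Phi^{-1}$ gives the inverse of $T$.

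(b) Let $T_n$ be the given isomorphisms. Let $i_n,j_n$ be the contractive lattice homomorphisms induced by the inclusions of $E_n,F_n$ in the two sums. The operator $(x_n)\mapsto\sum j_nT_n\delta_{x_n}$ extends to a lattice homomorphism $T$ with $\|T\|\le C$ and $Ti_n=j_nT_n$. Likewise we obtain $S$ with $\|S\|\le C$ and $Sj_n=i_nT_n^{-1}$. Both $ST$ and $TS$ fix the generators, so they are identities.

(c) Let $T$ be the given isomorphism, and let $J_E:\mathrm{FBL}[E]\to\mathrm{FBL}^{\mathcal D}[E]$ be the contractive lattice homomorphism fixing the generators. The operator $x\mapsto J_FT\delta_x$ extends to a lattice homomorphism $T'$ on $\mathrm{FBL}^{\mathcal D}[E]$ with $\|T'\|\le C$ and $T'J_E=J_FT$. Likewise we obtain $S'$ with $\|S'\|\le C$ and $S'J_F=J_ET^{-1}$. Again both compositions fix the generators. This covers $\mathrm{FBL}^{(p)}$, since $p$-convexity with constant one is one of the conditions $\mathcal D$. ∎

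We shall distinguish spaces by cotype. For $2<q<\infty$, both $(\sum_n\ell_q^n)_{\ell_1}$ and $L_1\oplus(\sum_n\ell_q^n)_{\ell_1}$ embed into $L_1(\ell_q)$, so they have cotype $q$. They contain every $\ell_q^n$, so they have no smaller cotype. The spaces $\ell_1$ and $L_1$ have cotype $2$. Thus, within either family, distinct values of $q\in\{1\}\cup(2,\infty)$ give non-isomorphic spaces.

## 3. A homeomorphism between families of polytopes

A family of at least $d$ vectors in a $d$-dimensional space is in *general position* if any $d$ of its members are linearly independent.

For each $d$-dimensional normed space $G$, with $d\ge1$, put $M=9^d$ and fix $x_1,\dots,x_M\in B_G$ in general position such that
$$B_G\subseteq2\operatorname{conv}\{\pm x_1,\dots,\pm x_M\}.\tag{2}$$
To find such vectors, take a $\frac14$-net of the unit sphere with $9^d$ members, allowing repetitions. Move each member by less than $\frac14$ within $B_G$ to reach general position. Then $\max_i|u(x_i)|\ge\|u\|/2$ for all $u\in G^*$, which gives (2).

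For $\lambda\in[0,\infty)^M$ define
$$K_G(\lambda)=\{u\in G^*:|u(x_i)|\le\lambda_i\text{ for all }i\},\qquad \Gamma_G=\{(\lambda,u):u\in K_G(\lambda)\}.$$
Each $K_G(\lambda)$ is a polytope, and $\Gamma_G$ is a closed cone. For a second space $G'$ we denote the chosen vectors by $x_i'$.

**Lemma 2.** If $\dim G=\dim G'$, there is a positively homogeneous homeomorphism $\Gamma_G\to\Gamma_{G'}$ of the form $(\lambda,u)\mapsto(\lambda,h(\lambda,u))$.

The difficulty is continuity at those $\lambda$ where the polytopes drop in dimension. We parametrize them one coordinate at a time, an idea going back to Keller [Ke].

*Proof.* Choose $z_1,\dots,z_d\in G$ so that the whole family $x_1,\dots,x_M,z_1,\dots,z_d$ is in general position.

Given $\lambda$ and $t\in[0,1]^d$, set $Q_0=K_G(\lambda)$. For $k=1,\dots,d$ define
$$\alpha_k=\min_{u\in Q_{k-1}}u(z_k),\qquad\beta_k=\max_{u\in Q_{k-1}}u(z_k),\qquad c_k=(1-t_k)\alpha_k+t_k\beta_k,$$
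$$Q_k=\{u\in Q_{k-1}:u(z_k)=c_k\}.$$
Every $Q_k$ is nonempty. Since $(z_k)$ is a basis, $Q_d$ consists of one point, denoted $\pi(\lambda,t)$. The map $\pi(\lambda,\cdot)$ is onto $K_G(\lambda)$, and $\pi(a\lambda,t)=a\pi(\lambda,t)$ for $a\ge0$.

*Continuity.* The numbers $\alpha_k,\beta_k$ are values of feasible, bounded linear programs. Their matrices and objectives are fixed, and their right-hand sides depend linearly on $(\lambda,c_1,\dots,c_{k-1})$. For such a program, duality gives
$$\max\{\langle c,u\rangle:Au\le b\}=\min\{\langle y,b\rangle:y\ge0,\ A^{\mathsf T}y=c\}.$$
The minimum is attained at one of finitely many vertices, which do not depend on $b$. So the value is continuous on the set of feasible $b$. By induction every $c_k$ is continuous in $(\lambda,t)$, and hence so is $\pi$.

*Slices.* Let $v\ne0$ be the direction of an edge of $Q_{k-1}$. Then $v$ annihilates $d-1$ independent vectors among $x_1,\dots,x_M,z_1,\dots,z_{k-1}$. These vectors and $z_k$ form a basis, so $v(z_k)\ne0$. Thus $u\mapsto u(z_k)$ is nonconstant on every face of $Q_{k-1}$ of positive dimension. Consequently, if $\dim Q_{k-1}\ge1$, then:

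- $\alpha_k<\beta_k$;
- $Q_k$ is a singleton if $t_k\in\{0,1\}$;
- $\dim Q_k=\dim Q_{k-1}-1$ if $0<t_k<1$.

*Fibres.* The set $K_G(\lambda)$ is a neighbourhood of zero in the annihilator of $\{x_i:\lambda_i=0\}$. By general position its dimension is
$$r(\lambda)=\max\big(0,\ d-\#\{i:\lambda_i=0\}\big).$$
Put $\kappa(\lambda,t)=\min\big(\{r(\lambda)\}\cup\{k:t_k\in\{0,1\}\}\big)$. By the preceding step, this is the first index $k\ge0$ for which $Q_k$ is a singleton, and
$$\pi(\lambda,t)=\pi(\lambda,\tilde t)\iff t_k=\tilde t_k\ \text{ for all }1\le k\le\kappa(\lambda,t).$$
The condition on the right does not depend on $G$.

Construct $\pi'$ for $G'$ in the same way. The maps $(\lambda,t)\mapsto(\lambda,\pi(\lambda,t))$ and $(\lambda,t)\mapsto(\lambda,\pi'(\lambda,t))$ are continuous proper surjections onto $\Gamma_G$ and $\Gamma_{G'}$, hence quotient maps. They have the same fibres. Therefore $h(\lambda,\pi(\lambda,t))=\pi'(\lambda,t)$ defines the required homeomorphism. ∎

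We will need no estimate on the modulus of continuity of $h$. All norm estimates come from the fact that $\lambda$ is unchanged.

## 4. Proof of Theorem A

We first identify $\ell_\infty$ with its positive cone by lattice formulas. For a bounded real sequence $y=(y_n)_{n\ge1}$, define $\Theta y=(s_n)_{n\ge0}$ by
$$a_n=\sum_{k>n}2^{\,n+1-k}y_k^+\quad(n\ge0),\qquad s_0=a_0,\qquad s_n=y_n^-+\tfrac12a_n\quad(n\ge1).\tag{3}$$

**Lemma 3.** $\Theta$ is a bijection onto the set of bounded nonnegative sequences. Its inverse is given by
$$a_0=s_0,\qquad a_n=2\min(a_{n-1},s_n),\qquad y_n=a_{n-1}-s_n\quad(n\ge1).\tag{4}$$
In particular, $y_n$ is a lattice-linear expression in $s_0,\dots,s_n$, and $|y_n|\le2s_{n-1}+s_n$.

*Proof.* Formula (3) gives $a_{n-1}=y_n^++\frac12a_n$. Hence $a_{n-1}-s_n=y_n$ and $\min(a_{n-1},s_n)=\frac12a_n$, which is (4).

Conversely, start with a bounded $s\ge0$ and apply (4). Then $0\le a_n\le2s_n$. So $a$ and $y$ are bounded, and the stated estimate holds. Moreover $y_n^+=a_{n-1}-\frac12a_n$ and $y_n^-=s_n-\frac12a_n$. Iterating the first identity and using the boundedness of $a$ gives (3). ∎

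**Proposition 4.** If $1\le\dim G=\dim G'<\infty$, then $\ell_1\oplus_1G\sim_{1,9}\ell_1\oplus_1G'$.

*Proof.* Define $\Phi:\ell_\infty\times G^*\to\ell_\infty\times(G')^*$ as follows. Given $(y,u)$, put
$$s=\Theta y,\qquad\lambda_i=s_i+|u(x_i)|\quad(1\le i\le M),\qquad u'=h(\lambda,u).$$
Let $s_i'=\lambda_i-|u'(x_i')|$ for $1\le i\le M$, and let $s_n'=s_n$ for all other $n$. Then $s'\ge0$. Set $y'=\Theta^{-1}s'$ and $\Phi(y,u)=(y',u')$.

The map $(s_1,\dots,s_M,u)\mapsto(\lambda,u)$ is a bijection from $[0,\infty)^M\times G^*$ onto $\Gamma_G$. So Lemmas 2 and 3 show that $\Phi$ is a bijection, with an inverse of the same form.

Now regard all these quantities as functions of $(y,u)$, and let $X=\mathrm{FBL}[\ell_1\oplus_1G]$.

1. The functions $y_n$ and $u(x_i)$ are generators of norm at most $1$.
2. The series in (3) converges absolutely in $X$. Hence $a_n,s_n\in X$ have norm at most $2$, and $\lambda_i\in X$ has norm at most $3$.
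3. By (FC), $u'(x')\in X$ for every $x'\in G'$. Since $|u'(x_i')|\le\lambda_i$, inclusion (2) gives $\|u'(x')\|_X\le6\|x'\|$.
4. All $s_n'$ belong to $X$ and have norm at most $3$, because $0\le s_i'\le\lambda_i$ for $1\le i\le M$.
5. By Lemma 3, $y_n'\in X$ and $\|y_n'\|_X\le9$.

For $(c,x')\in\ell_1\oplus_1G'$ it follows that
$$\delta_{(c,x')}\circ\Phi=\sum_nc_ny_n'+u'(x')$$
belongs to $X$ and has norm at most $9(\|c\|+\|x'\|)$. The same argument applies to $\Phi^{-1}$, and Lemma 1(a) finishes the proof. ∎

*Proof of Theorem A.* The space $E=(\sum G_n)_{\ell_1}$ contains a complemented copy of $\ell_1$. So it is isomorphic to $\ell_1\oplus_1E$, which is isometric to $(\sum(\ell_1\oplus_1G_n))_{\ell_1}$. With $d_n=\dim G_n$, Proposition 4 and Lemma 1(b) give
$$\Big(\sum_n(\ell_1\oplus_1G_n)\Big)_{\ell_1}\sim_{1,9}\Big(\sum_n(\ell_1\oplus_1\ell_1^{d_n})\Big)_{\ell_1}=\ell_1 .$$
Isomorphic spaces have lattice isomorphic free lattices, so the case $p=1$ follows. Lemma 1(c) gives the rest. ∎

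## 5. Proof of Theorem B

To obtain isometries we replace $\Theta$ by a transformation that preserves moduli exactly. It is Pitman's transform [Pi]. The inversion formula below is classical (see [BBO]); we include a proof.

A *path* is a Lipschitz function $X:[0,1]\to\mathbb R$ with $X(0)=0$. Put
$$m(t)=\max_{s\le t}X(s),\qquad R=2m-X.$$

**Lemma 5.** The map $X\mapsto(R,X(1))$ is a bijection from the set of paths onto the set of pairs $(R,j)$ in which $R$ is a nonnegative path and $|j|\le R(1)$. Its inverse is
$$X(t)=2\min\Big(\frac{R(1)+j}2,\ \min_{s\ge t}R(s)\Big)-R(t).\tag{5}$$
Moreover, the derivatives satisfy $|\dot R|=|\dot X|$ almost everywhere.

*Proof.* Since $m\ge\max(X,0)$, we have $R\ge m\ge0$ and $R\ge|X|$. On the open set $\{X<m\}$ the function $m$ is locally constant, so $\dot R=-\dot X$ a.e. there. On $\{X=m\}$ we have $R=X$, so $\dot R=\dot X$ a.e. there.

For $s\ge t$ we have $R(s)\ge m(t)$. If $m(t)<m(1)$, equality holds at the first $s\ge t$ with $X(s)=m(t)$. Hence
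$$m(t)=\min\Big(m(1),\min_{s\ge t}R(s)\Big).$$
As $2m(1)=R(1)+X(1)$, formula (5) recovers $X$.

Conversely, given $(R,j)$, put $b=(R(1)+j)/2\in[0,R(1)]$ and $n(t)=\min(b,\min_{s\ge t}R(s))$. Then $n$ is a nondecreasing path with $n\le R$ and $n(1)=b$. The path $X=2n-R$ satisfies $X(1)=j$ and $X\le n$.

Fix $t$, and let $s$ be the last point of $[0,t]$ with $R(s)\le n(t)$. Then $R(s)=n(t)$, and $R\ge n(t)$ on $[s,1]$. Thus $X(s)=n(s)=n(t)$. So $n$ is the running maximum of $X$, and the transform of $X$ is $(R,j)$. ∎

Let $G$ and $x_1,\dots,x_M$ be as in Section 3. Let $\Omega$ be the disjoint union of $M$ copies of $[0,1]$, each with Lebesgue measure. We write functions on $\Omega$ as $M$-tuples. Define
$$N=\Big\{(c_1\mathbf 1,\dots,c_M\mathbf 1):\sum_ic_ix_i=0\Big\},\qquad L(G)=L_1(\Omega)/N.$$
The dual of $L(G)$ is, isometrically,
$$W_G=\Big\{f\in L_\infty(\Omega):\text{ there is }u\in G^*\text{ with }\int_0^1f_i=u(x_i)\text{ for all }i\Big\}.$$
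The functional $u$ is unique, and depends linearly on the numbers $\int f_i$.

**Proposition 6.** If $1\le\dim G=\dim G'<\infty$ and $1<p<\infty$, then $L(G)\sim_{p,1}L(G')$.

*Proof.* *The bijection.* For $f\in W_G$, put $X_i(t)=\int_0^tf_i$. Let $R_i$ be the Pitman transform of $X_i$, and let $\lambda_i=R_i(1)$. By Lemma 5, the map $f\mapsto(R_1,\dots,R_M,u)$ is a bijection from $W_G$ onto the set of tuples in which the $R_i$ are nonnegative paths and $(\lambda,u)\in\Gamma_G$.

Keep the paths $R_i$, replace $u$ by $u'=h(\lambda,u)$, and invert the corresponding bijection for $G'$. This defines a positively homogeneous bijection $\Phi:W_G\to W_{G'}$, with an inverse of the same form. Explicitly,
$$\int_0^t(\Phi f)_i=2\min\Big(\frac{\lambda_i+u'(x_i')}2,\ \min_{s\ge t}R_i(s)\Big)-R_i(t).\tag{6}$$
By Lemma 5,
$$|(\Phi f)_i|=|\dot R_i|=|f_i|\quad\text{a.e.}\tag{7}$$

*Norms.* The norm of an operator $L_1(\Omega)\to\ell_p^n$ is the essential supremum of the norm of its kernel. Hence, for $f^1,\dots,f^n\in W_G$,
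$$\sup_{x\in B_{L(G)}}\sum_k|f^k(x)|^p=\Big\|\sum_k|f^k|^p\Big\|_{L_\infty(\Omega)}.\tag{8}$$
The same formula holds for $G'$. By (7), $\Phi$ preserves this quantity. Formula (1) now gives
$$\|\delta_\xi\circ\Phi\|_p\le\|\xi\|\qquad(\xi\in L(G')).\tag{9}$$

*Membership.* It remains to show that $\delta_\xi\circ\Phi$ belongs to $\mathcal X=\mathrm{FBL}^{(p)}[L(G)]$. This is where $p>1$ is used. Since $\Omega$ has measure $M$, formulas (1) and (8) show that for positively homogeneous $\varphi$,
$$|\varphi(f)|\le\varepsilon\|f\|_{L_p(\Omega)}\text{ for all }f\in W_G\quad\Longrightarrow\quad\|\varphi\|_p\le\varepsilon M^{1/p}.\tag{10}$$

Suppose that a family $(\varphi_t)_{t\in[0,1]}$ in $\mathcal X$ satisfies
$$|\varphi_t(f)-\varphi_s(f)|\le|t-s|^{1-1/p}\|f\|_{L_p(\Omega)}.\tag{11}$$
Then its pointwise maximum and minimum over any closed interval belong to $\mathcal X$. Indeed, by (10), replacing the interval by a finite $\eta$-net in it causes an error of norm at most $\eta^{1-1/p}M^{1/p}$.

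The function $f\mapsto X_i(t)$ is a generator of $\mathcal X$, and these functions satisfy (11) by Hölder's inequality. Hence $f\mapsto R_i(t)$ belongs to $\mathcal X$. Since $|\dot R_i|=|f_i|$, these functions also satisfy (11). So $f\mapsto\min_{s\ge t}R_i(s)$ belongs to $\mathcal X$.

The functions $\lambda_i$ and the coordinates of $u$ belong to $\mathcal X$, so $u'(x_i')\in\mathcal X$ by (FC). Thus the right-hand side of (6) belongs to $\mathcal X$.

This proves $\delta_\xi\circ\Phi\in\mathcal X$ whenever $\xi$ is the class of the indicator of $[0,t]$ in one of the copies of $[0,1]$. These classes span a dense subspace of $L(G')$, so (9) gives membership for every $\xi$. The same argument applies to $\Phi^{-1}$, and Lemma 1(a) finishes the proof. ∎

*Proof of Theorem B.* Put $E_q=(\sum_nL(\ell_q^n))_{\ell_1}$. By Proposition 6 and Lemma 1(b), $E_q\sim_{p,1}E_1$ for all $q$ and all $1<p<\infty$.

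To identify $E_q$, let $L_1^0$ be the hyperplane of mean-zero functions in $L_1[0,1]$. Consider the operator
$$L_1(\Omega)\to\ell_1^M(L_1^0)\oplus_1G,\qquad g\mapsto\Big(\big(g_i-{\textstyle\int}g_i\big)_{i\le M},\ \sum_i\big({\textstyle\int}g_i\big)x_i\Big).$$
It has norm at most $3$ and kernel $N$. By (2), every vector of the target has a preimage of at most twice its norm. Hence $L(G)$ is $6$-isomorphic to the target, and $E_q$ is isomorphic to $\ell_1(L_1^0)\oplus(\sum_n\ell_q^n)_{\ell_1}$.

Finally, $L_1$ is isomorphic to its hyperplanes and to $\ell_1(L_1)$. So $E_q$ is isomorphic to $L_1\oplus(\sum_n\ell_q^n)_{\ell_1}$. These spaces were distinguished by cotype in Section 2. ∎

## 6. Proof of Theorem C

This construction is independent of Sections 3–5. It is a lattice version of the nonlinear splitting that Godefroy and Kalton [GK] used for Lipschitz-free spaces.

Let $Y$ be a Banach space and $Z=\mathrm{FBL}[Y]$. Identify $Y$ with its canonical copy in $Z$, and let $Q:Z\to Z/Y$ be the quotient map. Put $H=Y\oplus_1Z/Y$. For $k\ge1$, let $Z_k$ be the Banach space $Z$ with the equivalent norm
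$$\|z\|_{Z_k}=\inf_{y\in Y}\big(\|y\|+k\|z-y\|\big).$$

**Lemma 7.** $Z_k\sim_{1,\,1+1/k}H$.

*Proof.* Let $X$ be a Banach lattice. An operator $H\to X$ is a pair $(A,B)$ of operators on $Y$ and $Z/Y$, with norm $\max(\|A\|,\|B\|)$. An operator $S:Z\to X$ has norm $\max(\|S|_Y\|,\|S\|/k)$ on $Z_k$. Define
$$\beta(A,B)=\widehat A+kBQ:Z_k\to X.$$

This is a bijection between the two spaces of operators. Its inverse sends $S$ to the pair determined by $A=S|_Y$ and $kBQ=S-\widehat A$. Since $\|\widehat A\|=\|A\|$ and $\|BQ\|=\|B\|$, both $\beta$ and $\beta^{-1}$ increase norms by a factor of at most $1+1/k$.

If $V$ is a lattice homomorphism from $X$ into another Banach lattice, then $\widehat{VA}=V\widehat A$. So $\beta$ and $\beta^{-1}$ commute with composition by $V$ on the left.

Let $\delta^H$ and $\delta^{Z_k}$ be the canonical embeddings into the free Banach lattices. Let $T:\mathrm{FBL}[Z_k]\to\mathrm{FBL}[H]$ extend $\beta(\delta^H)$, and let $U:\mathrm{FBL}[H]\to\mathrm{FBL}[Z_k]$ extend $\beta^{-1}(\delta^{Z_k})$. Both have norm at most $1+1/k$, and
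$$UT\delta^{Z_k}=U\beta(\delta^H)=\beta(U\delta^H)=\delta^{Z_k}.$$
Hence $UT$ is the identity. Symmetrically, so is $TU$. ∎

*Proof of Theorem C.* Let $Y$ be the Schatten class $S_4$. It is separable and reflexive. By Gordon and Lewis [GL], it fails local unconditional structure, so it is not isomorphic to a complemented subspace of any Banach lattice (see also [DJT, Chapter 17]). Define the separable spaces
$$E=\Big(\sum_{k\ge1}Z_k\Big)_{\ell_1},\qquad F=H\oplus_1E.$$
By Lemmas 7 and 1(b), each of $E$ and $F$ is related by $\sim_{1,1+1/n}$ to
$$Z_1\oplus_1\dots\oplus_1Z_{n-1}\oplus_1\ell_1(H).$$
Hence $E\sim_{1,(1+1/n)^2}F$ for every $n$.

The space $Y$ is complemented in $F$. If $E$ were isomorphic to $F$, there would be operators $J:Y\to E$ and $R:E\to Y$ with $RJ=I_Y$. Let $P_n$ be the projection of $E$ onto its first $n$ summands.

We claim that $\|J-P_nJ\|\to0$. Otherwise there are $\varepsilon>0$, vectors $y_m\in B_Y$, and functionals $\phi_m\in B_{E^*}$ supported on pairwise disjoint finite sets of summands, such that $\phi_m(Jy_m)\ge\varepsilon$. Then $y\mapsto(\phi_m(Jy))_m$ is a noncompact operator $Y\to\ell_1$. This contradicts the reflexivity of $Y$ and the Schur property of $\ell_1$.

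So $RP_nJ$ is invertible for large $n$, and $Y$ is isomorphic to a complemented subspace of $P_nE$. But $P_nE$ is isomorphic to the Banach lattice $Z^n$, a contradiction. ∎

## 7. Proof of Theorem D

We may assume $E\ne\{0\}$. All measures below are regular Borel probability measures for the weak\* topology. Fix $x\in B_E$ that is extreme in $B_{E^{**}}$.

**Claim.** If $\nu$ is a measure on $B_{E^{**}}$ with $|u(x)|^p\le\int|z(u)|^p\,d\nu(z)$ for all $u\in E^*$, then $\nu$ is concentrated on $\{x,-x\}$.

Let $p'\in(1,\infty]$ be the conjugate exponent. By Hahn–Banach there is $g$ in the unit ball of $L_{p'}(\nu)$ with $u(x)=\int g(z)z(u)\,d\nu(z)$ for all $u$. Then $1=\|x\|\le\int|g|\,d\nu\le\|g\|_{L_{p'}(\nu)}\le1$, so $|g|=1$ a.e. The image of $\nu$ under $z\mapsto g(z)z$ has the extreme point $x$ as its barycentre, so it is the point mass at $x$. This proves the claim.

Let $T$ be the given lattice isometry. Define $\Phi:F^*\to E^*$ by $(\Phi w)(e)=(T\delta_e)(w)$. As in Lemma 1(a), $T\varphi=\varphi\circ\Phi$; this representation is from [OTTT, Proposition 10.1]. In the same way, $T^{-1}$ is composition with a positively homogeneous map $\Psi$, and $\Psi=\Phi^{-1}$.

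Apply (1) to the functions $T^{-1}\delta_y$ with $y\in B_F$, and then use Goldstine's theorem. This gives
$$\sup_{y\in B_{F^{**}}}\sum_k|y(\Psi u_k)|^p\le\sup_{e\in B_E}\sum_k|u_k(e)|^p$$
for every finite family $(u_k)$ in $E^*$. Hence, for every measure $\rho$ on $B_{F^{**}}$, the function
$$g_\rho(u)=\Big(\int|y(\Psi u)|^p\,d\rho(y)\Big)^{1/p}$$
satisfies $\|g_\rho\|_p\le1$. By domination there is a measure $\nu_\rho$ on $B_{E^{**}}$ with $g_\rho(u)^p\le\int|z(u)|^p\,d\nu_\rho(z)$ for all $u$.

Domination applied to $T\delta_x$ gives a measure $\mu$ on $B_{F^{**}}$ with $|u(x)|\le g_\mu(u)$ for all $u$. Let $A$ be a Borel set with $\theta=\mu(A)>0$. Write $\mu=\theta\rho+(1-\theta)\sigma$, where $\rho$ is the normalized restriction of $\mu$ to $A$ and $\sigma$ is a probability measure. Then
$$|u(x)|^p\le\theta g_\rho(u)^p+(1-\theta)g_\sigma(u)^p\le\int|z(u)|^p\,d\big(\theta\nu_\rho+(1-\theta)\nu_\sigma\big)(z).$$
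By the claim, the last measure is concentrated on $\{\pm x\}$. So equality holds throughout, and $g_\rho(u)=|u(x)|$.

Thus the continuous function $y\mapsto|y(\Psi u)|^p$ has average $|u(x)|^p$ over every set of positive $\mu$-measure. It therefore equals $|u(x)|^p$ on the support of $\mu$. Fixing $y$ in that support, we obtain
$$|(T\delta_x)(w)|=|y(w)|\qquad(w\in F^*).$$

Since $T\delta_x$ is weak\* continuous on $B_{F^*}$, the set $\ker y\cap B_{F^*}$ is weak\* closed. By the Krein–Šmulian theorem, $y\in F$. By continuity, $T\delta_x$ has constant sign on each of the half-spaces $\{\delta_y>0\}$ and $\{\delta_y<0\}$. So it is one of $\pm\delta_y$ and $\pm|\delta_y|$. The last two are impossible, because $\delta_x$ is neither positive nor negative. Hence $T\delta_x=\delta_{\pm y}$.

The points $x$ considered span a dense subspace of $E$. So there is a linear isometry $U:E\to F$ with $T\delta_e=\delta_{Ue}$ for all $e\in E$. Its adjoint is $\Phi$, which is injective, so $U$ is onto. ∎
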